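\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{Organization}{Organization}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\hig}{\mathcal{H}iggs}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bo}{\overline{\omega}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\Bun}{\mathrm{Bun}_2}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
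\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{A Pfaffian construction of the Poincar\'e sheaf on the stack of rank $2$ Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hig$ be the stack of rank two Higgs bundles on a smooth projective curve $X$ of genus $g$, twisted by a line bundle of degree $l\geq 2g-1$, and let $H$ be its Hitchin base. Mao Li proved that the Poincar\'e line bundle extends to a maximal Cohen-Macaulay sheaf on $\hig\times_H\hig_{ss}$ that is flat over the semistable locus $\hig_{ss}$. We give a short self-contained proof. A pair of Higgs fields with the same spectral curve is treated as a single skew form with zero Pfaffian, and the theorem is reduced to the K\"unneth formula and Kodaira vanishing for line bundles on $X^n$. For $l\geq 1$ the proof gives a maximal Cohen-Macaulay extension to all of $\hig\times_H\hig$.
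\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Poincar\'e sheaf}
The autoduality of the Jacobian of a smooth projective curve $C$ is expressed by the Poincar\'e line bundle. With $\lambda=\det\dR\Gamma$, its fiber at a pair $(\mathcal E,\mathcal F)$ is
\begin{equation}\label{poincare}
\lambda(\mathcal E\otimes_{O_C}\mathcal F)\otimes\lambda(O_C)\otimes\lambda(\mathcal E)^{-1}\otimes\lambda(\mathcal F)^{-1}.
\end{equation}
On a singular curve this formula still makes sense if one of the two sheaves is invertible. For integral planar curves, Arinkin \cite{Ar} extended the resulting line bundle to a maximal Cohen-Macaulay sheaf on the square of the compactified Jacobian, called the Poincar\'e sheaf. Curves with nodes and cusps had been treated in \cite{EK}, and reduced curves are treated in \cite{MRV}.

Higgs bundles are sheaves on spectral curves \cite{BNR}, so the same extension problem arises for the Hitchin fibration. There the Poincar\'e sheaf is the expected kernel of the classical limit of geometric Langlands duality. The additional difficulty is that spectral curves can be nonreduced.

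\subsection{Main result and organization of the paper}
As in \cite{Ar}, the ground field $k$ is algebraically closed of characteristic zero. Fix a smooth connected projective curve $X$ of genus $g$ and a line bundle $L$ on it of degree $l\geq 2g-1$. The stack $\hig$ classifies pairs $(E,\phi)$, where $E$ is a rank two bundle and $\phi:E\to E\otimes L$. It maps to $H=H^0(L)\times H^0(L^2)$ by trace and determinant. We write $\hig_{ss}$ for the semistable locus and $\hig^{reg}$ for the locus of line bundles on spectral curves. Equivalently, $(E,\phi)$ is regular if $\phi(x)$ is nonscalar for every $x\in X$. Our goal is a new proof of the main theorem of \cite{Li}.

\begin{theorem}[Li]\label{main}
The Poincar\'e line bundle on $\hig^{reg}\times_H\hig_{ss}$ has a maximal Cohen-Macaulay extension $\cP$ to $\hig\times_H\hig_{ss}$ that is flat over $\hig_{ss}$.
\end{theorem}

Apart from two degenerate cases on $\mathbf P^1$, we use semistability only for flatness. We therefore also answer, in rank two, the question raised in \cite[\S1.1]{Li}.

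\begin{theorem}\label{full}
Assume in addition that $l\geq 1$, which is automatic if $g\geq1$. Then the Poincar\'e line bundle on $(\hig^{reg}\times_H\hig)\cup(\hig\times_H\hig^{reg})$ extends to a maximal Cohen-Macaulay sheaf on $\hig\times_H\hig$.
\end{theorem}

\begin{Organization}
Subsection 1.3 compares our proof with the earlier ones, and subsection 1.4 restates the theorem in local form. Section 2 recalls three facts from commutative algebra and attaches a sheaf $Q$ to a $2\times2$ matrix on a divisor. Section 3 sets up the geometry and defines a complex $\cR$. Section 4 bounds the length of $\cR$, and section 5 shows that $\cR$ is the Poincar\'e sheaf. We assume $l\geq1$ until subsection 5.3, which treats the two remaining cases.
\end{Organization}

\subsection{Review of the earlier constructions}
Arinkin constructs a sheaf on the Hilbert scheme of points of a surface containing $C$, by taking anti-invariants of the symmetric group, and descends it along the Abel-Jacobi map. In \cite{Li}, which extends the genus zero case \cite{LiP}, this construction is first adapted to pairs in which one Higgs field is generically regular. For the remaining pairs, Arinkin's sheaf is pulled back to a blowup of an auxiliary stack and then pushed down. The pushforward and its Grothendieck dual are estimated by the Fourier-Mukai transform on the Jacobian of $X$, under a condition on the second bundle which follows from its semistability. The pieces are then descended, translated, dualized and glued.

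Later work adapts Arinkin's construction \cite{Fa}, applies it over reduced spectral curves \cite{To1,To2}, or recovers it by deformation for general Beauville-Mukai systems \cite{Ba}. We know of no other proof of Theorem~\ref{main}.

We use no result of these papers, but we borrow ideas from them. The sheaf $Q$ of subsection 2.2, and its comparison with an exterior power, are a version on $X$ of \cite[\S\S4.1--4.2]{Ar}. Three ideas come from \cite{Li}, where they are motivated by \cite{Dr,La}:
\begin{itemize}
\item forget a negative component of the Higgs field, to obtain an embedding in a vector bundle;
\item use the divisor of the opposite component;
\item prove the Cohen-Macaulay property by bounding both the amplitude and the support of a pushforward.
\end{itemize}

Two changes make the proof shorter. First, we choose a subbundle of the tensor product of the two Higgs bundles, instead of a subbundle of one of them. It can be chosen balanced however unstable the two bundles are, so one construction covers all points and there are no cases to glue. Second, we push forward along a product with $X^{(n)}$, in the manner of the geometric technique of \cite{We}. This removes the blowup, the Fourier-Mukai transform and the duality computation.

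\subsection{Idea of the construction and a reformulation of the main theorem}
Let $\cM$ be the stack of traceless Higgs bundles and put $\cZ=\cM\times_{H^0(L^2)}\cM$. Splitting off the trace gives
\[\hig=H^0(L)\times\cM,\qquad \hig\times_H\hig=H^0(L)\times\cZ .\]
For a point $((E,\phi),(F,\psi))$ of $\cZ$ set
\[V=E\otimes F,\qquad \omega=\phi\otimes1-1\otimes\psi:\ V\otimes L^{-1}\to V.\]
The cokernel of $\omega$ is the largest quotient of $E\otimes_{O_X}F$ on which the two Higgs fields act in the same way. So it is the direct image on $X$ of the tensor product over the spectral curve. Let $j:\cU\hookrightarrow\cZ$ be the open substack where $\phi$ or $\psi$ is regular. Over $\cU$ the sheaf $\coker\omega$ is a rank two bundle on $X$, and we set
\[\cL=\lambda(\coker\omega).\]
This is the first factor in \eqref{poincare}. The other three factors are line bundles on all of $\hig\times_H\hig$, so the problem is to extend $\cL$. By scaling the Higgs fields, it will be enough to prove the following.

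\begin{theorem}\label{local}
For all rank two bundles $E$ and $F$, the sheaf $j_*\cL$ is coherent and maximal Cohen-Macaulay in a neighborhood of $((E,0),(F,0))$.
\end{theorem}

Here is the idea. The map $\omega$ is skew-symmetric, and $\cZ$ is defined by the vanishing of its Pfaffian. Relative to a rank two subbundle of $V$, this equation reads $pp'=\det M$ for a $2\times2$ matrix $M$. If $p\neq0$, it says that $\det M$ vanishes on the divisor $D$ of $p$, and $\cL$ is essentially the determinant of the space of sections of $\coker(M|_D)$. This line bundle has an explicit Cohen-Macaulay extension $Q$. To include the locus $p=0$, we push $Q$ forward over all divisors of the same degree on which $p$ vanishes.

\section{Preliminaries}

\subsection{Cohen-Macaulay sheaves}
Following \cite{Li}, we call a coherent sheaf $\mathcal F$ maximal Cohen-Macaulay if $\mathcal Ext^i(\mathcal F,O)=0$ for $i>0$. On a local complete intersection, this means that the depth of $\mathcal F$ equals the dimension of the local ring at each point of its support. The condition is local in the smooth topology. We need the following standard facts.

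\begin{proposition}\label{CM}
\leavevmode
\begin{enumerate}
\item Let $K$ be a complex of vector bundles in degrees $[-n,0]$ on a smooth variety, exact outside a closed subset of codimension at least $n$. Then $K$ is a resolution of $\mathcal H^0(K)$. This sheaf is Cohen-Macaulay, and all of its associated points have codimension $n$.
\item A maximal Cohen-Macaulay sheaf on a local complete intersection is the direct image of its restriction to any open subset whose complement has codimension at least two.
\item Let $Z\to S$ be a morphism from a local complete intersection of pure dimension to a smooth scheme, with all fibers of dimension at most $\dim Z-\dim S$. Then every maximal Cohen-Macaulay sheaf on $Z$ is flat over $S$.
\end{enumerate}
\end{proposition}

Part (1) is the acyclicity lemma combined with the Auslander-Buchsbaum formula \cite[\S\S1.3--1.4]{BH}. For (2) and (3) see \cite[5.10.5 and 6.1.5]{EGA}.

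\subsection{Matrices on divisors}
Let $X^{(n)}$ be the variety of effective divisors of degree $n$ on $X$. We write $\sigma$ for the finite flat map $X^n\to X^{(n)}$ and for its base changes. Let $T$ be a smooth variety. For a vector bundle $G$ on $X\times T$, let $G^{[n]}$ be the bundle on $X^{(n)}\times T$ with fiber $H^0(G_t|_D)$ at $(D,t)$. We use the same symbol for its total space.

Let $\Delta_{ij}\subset X^n$ be the divisor $x_i=x_j$. If $P$ is a line bundle on $X$, the subsheaves $P(-x_1-\dots-x_i)$ induce a filtration of $\sigma^*P^{[n]}$ with quotients
\begin{equation}\label{filtration}
\pr_i^*P\otimes O\Bigl(-\sum_{j<i}\Delta_{ij}\Bigr),\qquad i=1,\dots,n.
\end{equation}

\begin{construction}\label{defQ}
Let $G_1$ and $G_0$ be rank two bundles on $X\times T$, and let $G=\Hom(G_1,G_0)$. A point of $G^{[n]}$ consists of $D$, $t$ and a map $M:G_{1,t}|_D\to G_{0,t}|_D$. On the smooth variety $G^{[n]}\times_{X^{(n)}}X^n$ consider the complex
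\[\widetilde K=\bigotimes_{i=1}^n\Bigl[G_1|_{x_i}\xrightarrow{M(x_i)}G_0|_{x_i}\Bigr],\]
with each factor in degrees $[-1,0]$. The symmetric group acts on it with the usual sign rule. Set
\[K=(\sigma_*\widetilde K)^{sign},\qquad Q=\mathcal H^0(K).\]
Thus $K$ is a complex of vector bundles on $G^{[n]}$ in degrees $[-n,0]$, and it is a direct summand of $\sigma_*\widetilde K$.
\end{construction}

Let $\Sigma\subset G^{[n]}$ be the closed subscheme where $\det M$ vanishes identically on $D$. Let $G^{[n]}_\circ$ be the open subset where $M(x)\neq0$ for all $x\in D$. Let $\cC$ be the direct image of $\coker M$ from the universal divisor to $G^{[n]}$.

\begin{lemma}\label{Q}
The complex $K$ is a resolution of $Q$, and $Q$ vanishes outside $\Sigma$. Over $G^{[n]}_\circ$ we have $Q\simeq\wedge^n\cC$, and this sheaf is a line bundle on the scheme $\Sigma\cap G^{[n]}_\circ$.
\end{lemma}

\begin{proof}
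The complex $\widetilde K$ is exact outside the set where $\det M(x_i)=0$ for all $i$. The locus where the $x_i$ take exactly $s$ distinct values has codimension $n-s$, and there the values of $M$ at the $s$ points are independent. So this set has codimension $n$, and its subset where some $M(x_i)$ is zero has codimension $n+3$. By Proposition~\ref{CM}(1), $K$ is a resolution of $Q$ and all associated points of $Q$ lie in $G^{[n]}_\circ$. It is therefore enough to prove the last assertion.

Restriction to the points $x_i$ gives an equivariant map
\[\cC^{\otimes n}\to\sigma_*\Bigl(\bigotimes_i\coker M(x_i)\Bigr),\]
whose sign part is a map $\wedge^n\cC\to Q$. We check locally on $G^{[n]}_\circ$ that it is an isomorphism. Let $\cA$ be the direct image of $O_D$, a locally free algebra of rank $n$. Since $M$ is nowhere zero, $\cC$ is locally a cyclic $\cA$-module. Hence $\cC\simeq\cA/f\cA$, where $f=\det M$ generates the Fitting ideal.

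The restriction map $\cA^{\otimes n}\to\sigma_*O$ is surjective, because it corresponds to an inclusion of closed subschemes of $X^n\times G^{[n]}$. Its sign part is a surjection between line bundles, so it is an isomorphism. The ideal generated by the $n$ copies of $f$ in $\cA^{\otimes n}$ maps onto the ideal $(f(x_1),\dots,f(x_n))$, so this isomorphism identifies the sign parts of the two ideals. Passing to quotients gives $\wedge^n\cC\simeq Q$.

Finally, $\wedge^n(\cA/f\cA)=\wedge^n\cA\otimes O/\mathcal I$, where $\mathcal I$ is generated by the coordinates of the elements of $f\cA$ in a basis of $\cA$. The coordinates of $f$ already generate $\mathcal I$, so it is the ideal of $\Sigma$.
\end{proof}

\section{Moduli of pairs of rank $2$ Higgs bundles on $X$}

\subsection{Pairs of Higgs fields as skew forms}
For rank two bundles $E$ and $F$, put
\[V=E\otimes F,\qquad N=L\otimes(\det E\otimes\det F)^{-1},\qquad W=\wedge^2V\otimes N.\]
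The product of the wedge pairings on $E$ and $F$ is a nondegenerate symmetric pairing on $V$. It identifies $V\otimes L^{-1}$ with $V^\vee\otimes N^{-1}$. Sections of $W$ are skew-symmetric maps $V^\vee\otimes N^{-1}\to V$, and their Pfaffians are sections of $\det V\otimes N^2=L^2$.

\begin{lemma}\label{pfaffian}
The map $(\phi,\psi)\mapsto\omega$ identifies $\cZ$ with the stack of triples $(E,F,\omega)$ with $\omega\in H^0(W)$ and $\Pf(\omega)=0$. Moreover $\chi(W)=6(l+1-g)$.
\end{lemma}

\begin{proof}
The map is the classical isomorphism $\mathfrak{sl}(E)\oplus\mathfrak{sl}(F)\simeq\mathfrak{so}(V)$ tensored with $L$ (see \cite{BS} for other applications to Higgs bundles). In particular $W$ has rank $6$ and slope $l$. If traceless matrices $\phi$ and $\psi$ have eigenvalues $\pm a$ and $\pm b$, then $\det\omega=(a^2-b^2)^2$. So the polynomial $\Pf(\omega)$ is a nonzero constant multiple of $\det\phi-\det\psi$.
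\end{proof}

\subsection{Hitchin fibration}
Put $h=h^0(L^2)=2l+1-g$ and $d=l+2g-2$. The next statements are well known, and in rank two their proofs are short.

\begin{proposition}\label{dimensions}
\leavevmode
\begin{enumerate}
\item The fibers of $\det:\cM\to H^0(L^2)$ have dimension at most $d$.
\item $\cZ$ is a local complete intersection of pure dimension
\[h+2d=\dim(\Bun\times\Bun)+\chi(W)-h.\]
\item $\cZ\setminus\cU$ has codimension at least two in $\cZ$.
\item $\hig_{ss}$ is smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1) assuming only $l\geq2g-2$. The local dimension of the fibers is upper semicontinuous on $\cM$ and invariant under scaling $\phi$, so it suffices to treat the fiber over $0$. The locus $\phi=0$ has dimension $4g-4\leq d$. A nonzero nilpotent Higgs field amounts to an extension of line bundles $0\to E_1\to E\to E_2\to0$ and a nonzero map $E_2\to E_1\otimes L$. Let $m$ be the degree of the divisor of this map. The choices of $E_1$, of the divisor and of the extension contribute $g-1$, $m$ and $-\chi(E_1\otimes E_2^{-1})=l-m+g-1$ to the dimension. The sum is $d$.

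For (2), part (1) gives $\dim\cZ\leq h+2d$. Locally over $\Bun\times\Bun$, represent $\dR\Gamma(W)$ by a complex of vector bundles $W^0\to W^1$. By Lemma~\ref{pfaffian}, $\cZ$ is cut out in the total space of $W^0$ by $\operatorname{rk}W^1+h$ equations. Its expected dimension is thus $8(g-1)+\chi(W)-h$, which equals the upper bound $h+2d$.

For (3), a nonregular traceless field vanishes at some point $x$. It is then an $L(-x)$-valued Higgs field, with determinant $q\in H^0(L^2(-2x))$. Since $l\geq\max(g,1)$, the bundle $L^2$ defines a nonconstant morphism from $X$ to a projective space. So $h^0(L^2(-2x))=h-2$, except at the finitely many ramification points, where it is $h-1$. The pairs $(x,q)$ therefore form a family of dimension $h-1$. By (1) applied to $L(-x)$, the nonregular locus of $\cM$ has dimension at most $(h-1)+(d-1)$. By (1) again, $\dim(\cZ\setminus\cU)\leq h+2d-2$.

For (4), the obstruction space at $(F,\psi)$ is Serre dual to the space of morphisms of Higgs bundles $(F,\psi)\to(F,\psi)\otimes\Omega_X\otimes L^{-1}$; see \cite{BR}. This space is zero for semistable $(F,\psi)$, because $l>2g-2$.
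\end{proof}

\subsection{Higgs bundles and divisors}
Fix rank two bundles $E$ and $F$, and put $e=\deg E+\deg F$. Call a rank two bundle \emph{balanced of slope $a$} if it is an extension of two line bundles that both have degree $a$.

\begin{lemma}\label{balanced}
For $r\gg0$ there is an exact sequence $0\to B\to V\to A\to0$ with $B$ balanced of slope $-2r$ and $A$ balanced of slope $e+2r$.
\end{lemma}

\begin{proof}
A general section of a globally generated rank two bundle on a curve has no zeros. So for $r\gg0$ there are line subbundles $E_1\subset E$ and $F_1\subset F$ of degree $-r$. Let $E_2$ and $F_2$ be the quotients. Then $V$ has a filtration with successive quotients
\[E_1\otimes F_1,\qquad (E_1\otimes F_2)\oplus(E_2\otimes F_1),\qquad E_2\otimes F_2.\]
The outer terms have degrees $-2r$ and $e+2r$. The two middle summands have degrees $\deg F$ and $\deg E$, which do not depend on $r$. So for $r\gg0$ the middle term has a line subbundle of degree $-2r$, with quotient of degree $e+2r$. Let $B$ be the preimage of this subbundle.
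\end{proof}

Set
\[P=\det A\otimes N,\qquad G=A\otimes B\otimes N,\qquad P'=\det B\otimes N,\qquad n=\deg P=l+e+4r.\]
Note that $P\otimes P'=L^2$. Fix $r$ so large that $n\geq2l+2$. The bundle $G$ is filtered by line bundles of degree $l$, and $\Hom(B,A)$ is filtered by line bundles of degree $n-l\geq2g+1$. Hence, for all $x,x'\in X$,
\begin{equation}\label{open}
H^0(P')=H^1(P)=H^1(G)=H^1\bigl(\Hom(B,A)(-x-x')\bigr)=0.
\end{equation}
These are open conditions on the triple $(E,F,B\subset E\otimes F)$. The last one implies that the stack of triples satisfying them is smooth over $\Bun\times\Bun$. Let $T$ be a smooth variety with a smooth map to this stack, and with a point $t_0$ over the triple just constructed. We use the letters above also for the universal bundles on $X\times T$.

The bundle $W$ contains $P'$, and the quotient $\bW=W/P'$ is an extension
\[0\to G\to\bW\to P\to0.\]
In a local splitting $V=A\oplus B$, a section of $W$ and its Pfaffian are
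\begin{equation}\label{block}
\omega=\begin{pmatrix}p\,\epsilon&M\\-M^t&p'\epsilon\end{pmatrix},\qquad
\Pf(\omega)=pp'-\det M,\qquad\text{where }\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Here $p$, $M$ and $p'$ are local sections of $P$, $G$ and $P'$. Passing to $\bW$ forgets $p'$.

Choose a general line bundle $\xi$ on $X$ of degree $g-1-e-2r$, and put
\[G_0=A\otimes\xi,\qquad G_1=B^\vee\otimes N^{-1}\otimes\xi,\]
so that $G=\Hom(G_1,G_0)$. At the point $t_0$ we have:
\begin{equation}\label{slopes}
\begin{aligned}
&G_0\text{ is an extension of line bundles of degree $g-1$ with }H^1=0,\\
&G_1\text{ is an extension of line bundles of degree }g-1-l\leq-g.
\end{aligned}
\end{equation}
From now on $K$, $Q$, $\Sigma$ and $\cC$ are the objects attached to $G_1$ and $G_0$ in subsection 2.2.

\begin{construction}\label{defR}
Let $Y$ be the total space of the vector bundle on $T$ with fibers $H^0(X,\bW_t)$, which exists by \eqref{open}. Let $y_0=(t_0,0)\in Y$. Consider the diagram
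\[
\xymatrix{
X^{(n)}\times Y\ar[r]^-{\ev}\ar[d]_{\pi}&\bW^{[n]}&G^{[n]}\ar[l]_-{\iota}\\
Y
}
\]
where $\ev(D,\bo)=\bo|_D$ and $\iota$ is the inclusion. Define
\[\cR=\dR\pi_*\,\dL\ev^*\,\iota_*Q\ \in D^b_{coh}(Y).\]
\end{construction}

For $\bo\in Y$, let $p$ be its image in $H^0(P)$. On the open set $Y'=\{p\neq0\}$ we have a divisor $D=\operatorname{div}(p)$, and $\bo|_D$ is a section of $G|_D$. This defines a morphism
\[\mu:Y'\to G^{[n]}.\]
If $p=0$, then $\bo$ is a global section $M$ of $G$, and $\det M\in H^0(L^2)$. Let $Z_1\subset Y$ be the closed set $\{p=0,\ \det M=0\}$.

Let $Z=\cZ\times_{\Bun\times\Bun}T$, which is smooth over $\cZ$, and let $U\subset Z$ be the preimage of $\cU$. Let $Z^\circ\subset U$ be the open subset where $p\neq0$ and the image $\bo$ of $\omega$ has no zeros on $X$. Then $\mu$ maps $Z^\circ$ into $G^{[n]}_\circ$.

\begin{lemma}\label{geometry}
\leavevmode
\begin{enumerate}
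\item The map $\omega\mapsto\bo$ is a closed embedding $Z\hookrightarrow Y$ of pure codimension $n$, and $Z\cap Y'=\mu^{-1}(\Sigma)$ as schemes.
\item Near $y_0$, the set $Z_1$ has codimension greater than $n$ in $Y$.
\item $Z\setminus Z^\circ$ has codimension at least two in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), recall that $H^0(P')=0$. So the spaces $H^1(P'_t)$ form a vector bundle on $T$, and the sections of $W$ are the sections of $\bW$ killed by the connecting map to this bundle. Together with $\Pf(\omega)=0$, this describes $Z$ as a closed subscheme of $Y$. By Proposition~\ref{dimensions}(2), its codimension is
\[\chi(\bW)-\chi(W)+h=\chi(L^2)-\chi(P')=n.\]
For any scheme $S$ over $Y'$, the section $p$ is a nonzerodivisor on $X\times S$. The equation $pp'=\det M$ of \eqref{block} is locally solvable for $p'$ exactly when $\det M$ vanishes on $D$. The solution is then unique, so the local solutions glue. This proves $Z\cap Y'=\mu^{-1}(\Sigma)$.

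For (2), it suffices to bound the codimension in the fiber over $t_0$. The condition $p=0$ has codimension $n+1-g$. We claim that $\{\det M=0\}$ has codimension at least $l+1-g$ in $H^0(G)$. Since $l+1-g\geq g$, this gives (2).

Let $A_1\subset A$ and $B_1\subset B$ be the line subbundles from Lemma~\ref{balanced}, with quotients $A_2$ and $B_2$. Let $M_{22}$ be the image of $M$ under the surjection $H^0(G)\to H^0(A_2\otimes B_2\otimes N)$. The locus $M_{22}=0$ has codimension $l+1-g$. For $u$ in the subspace $H^0(A_1\otimes B_1\otimes N)$, which has dimension $l+1-g$, we have
\[\det(M+u)=\det M+uM_{22}.\]
So where $M_{22}\neq0$, each coset of this subspace contains at most one zero of $\det$. The claim follows.

For (3), by Proposition~\ref{dimensions}(3) it suffices to work in the fiber of $Z\to\cZ$ over a point $(E,F,\omega)$ of $\cU$. This fiber is smooth over the scheme of subbundles $B\subset V$. For $x\neq x'$, the map
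\[B\mapsto(B_x,B_{x'})\in\mathrm{Gr}(2,V_x)\times\mathrm{Gr}(2,V_{x'})\]
is smooth, since its differential $H^0(\Hom(B,A))\to\Hom(B,A)|_{x+x'}$ is onto by \eqref{open}. The image of $\omega(x)$ is a plane $\Pi_x\subset V_x$. We have $p(x)=0$ exactly when $B_x\cap\Pi_x\neq0$, which defines a divisor in the Grassmannian. Using two points, we see that $p=0$ has codimension at least two. We have $\bo(x)=0$ exactly when $B_x=\Pi_x$, which has codimension four for each $x$. So the locus where $\bo$ has a zero has codimension at least three.
\end{proof}

\section{A vanishing result on $X^n$}

\subsection{Statement}
This section proves the following bound.

\begin{lemma}\label{amplitude}
Near $y_0$, the complex $\cR$ is quasi-isomorphic to a complex of vector bundles in degrees $[-n,0]$.
\end{lemma}

We deduce it from a statement about line bundles.

\begin{lemma}\label{vanishing}
Let $P$ be a line bundle of degree $n$ on $X$, and let $I,J\subset\{1,\dots,n\}$. Let $S_1,\dots,S_n$ be line bundles on $X$ with $H^1(S_i)=0$ for $i\notin J$ and $\deg S_i\leq-g$ for $i\in J$. Put
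\[\mathcal S=(S_1\boxtimes\dots\boxtimes S_n)\otimes\bigotimes_{i\in I}\Bigl(\pr_i^*P^{-1}\otimes O\bigl(\textstyle\sum_{j<i}\Delta_{ij}\bigr)\Bigr).\]
Then $H^q(X^n,\mathcal S)=0$ unless $|I\cap J|\leq q\leq|I\cup J|$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{vanishing}]
For the upper bound, project to the coordinates in $I\cup J$. Every diagonal occurring in $\mathcal S$ has an index in $I$. So the restriction of $\mathcal S$ to a fiber is the box product of the $S_i$ with $i\notin I\cup J$, each twisted by an effective divisor. By the K\"unneth formula it has no higher cohomology. Hence $\mathcal S$ has no higher direct images, and $H^q(\mathcal S)=0$ for $q>|I\cup J|$.

For the lower bound, let $m=|I\cap J|>0$ and project to the other $n-m$ coordinates. Let $\Delta$ be the sum of all the diagonals of a fiber $X^m$. Each diagonal of $X^n$ occurs in $\mathcal S$ at most once, and it does occur if both of its indices are in $I$. So the restriction of $\mathcal S^{-1}$ to a fiber has the form
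\begin{equation}\label{ample}
(S'_1\boxtimes\dots\boxtimes S'_m)(-\Delta),\qquad \deg S'_i\geq g+n-(n-m)=m+g.
\end{equation}
We claim that this bundle is ample. For a line bundle $S$ of degree $m+g-1$, the numerical class of $S^{\boxtimes m}(-\Delta)$ does not depend on $S$. By \eqref{filtration}, this bundle is $\det\sigma^*S^{[m]}$. Given a point of $X^m$ with divisor $D$, choose $S$ such that $S(-D)$ has no cohomology. Then $H^0(S)\to H^0(S|_D)$ is an isomorphism, so $\det\sigma^*S^{[m]}$ has a section that is nonzero at the given point. Thus the class is nef. The class of \eqref{ample} is the sum of this class and that of a box product of line bundles of positive degree, which proves the claim.

By Kodaira vanishing, $\mathcal S$ has cohomology only in degree $m$ on each fiber. So its derived direct image is concentrated in degree $m$, and $H^q(\mathcal S)=0$ for $q<m$.
\end{proof}

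\begin{proof}[Proof of Lemma~\ref{amplitude}]
By passing to a minimal free complex over the local ring at $y_0$, it suffices to show that the derived fiber of $\cR$ at $y_0$ lies in degrees $[-n,0]$. By base change and Lemma~\ref{Q}, this fiber is
\[\dR\Gamma\bigl(X^{(n)},\ \dL z^*\,\dL\iota^*\iota_*K\bigr),\]
where $z:X^{(n)}\to G^{[n]}$ is the zero section over $t_0$. The normal bundle of $\iota$ is the pullback of $P^{[n]}$. So the cohomology of $\dL\iota^*\iota_*K^{-b}$ in degree $-a$ is the vector bundle $K^{-b}\otimes\wedge^a(P^{[n]})^\vee$. It follows that $\dL z^*\dL\iota^*\iota_*K$ is an iterated extension of the shifted bundles
\[z^*K^{-b}\otimes\wedge^a(P^{[n]})^\vee\,[a+b].\]
By Construction~\ref{defQ} and the projection formula, the bundle here is a direct summand of the direct image under $\sigma$ of
\[\bigoplus_{|J|=b}\ \bigotimes_{i\in J}\pr_i^*G_1\otimes\bigotimes_{i\notin J}\pr_i^*G_0\otimes\wedge^a(\sigma^*P^{[n]})^\vee.\]
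By \eqref{filtration} and \eqref{slopes}, this bundle on $X^n$ is filtered by line bundles $\mathcal S$ as in Lemma~\ref{vanishing}, with $|I|=a$ and $|J|=b$. Since $a+b=|I\cap J|+|I\cup J|$, the complex $\dR\Gamma(\mathcal S)[a+b]$ lies in degrees
\[\bigl[-|I\cup J|,\,-|I\cap J|\bigr]\subset[-n,0].\qedhere\]
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of Theorem~\ref{local}}
Direct images commute with smooth base change, so we may work on $Z$ near $y_0$. We keep the notation $\cL$ and $j:U\hookrightarrow Z$ there, and we shrink $Y$ around $y_0$ when needed.

\medskip\noindent
\emph{Step 1: $\cR|_{Y'}\simeq\dL\mu^*Q$, and $\cR$ vanishes outside $Z\cup Z_1$.}

The subbundle $G^{[n]}\subset\bW^{[n]}$ is the zero scheme of a regular section of the rank $n$ bundle $P^{[n]}$. The pullback of this section by $\ev$ is $p|_D$. In $X^{(n)}\times Y'$, the zero scheme of $p|_D$ is the graph $D=\operatorname{div}(p)$, because an inclusion of relative divisors of the same degree is an equality. The graph has codimension $n$, so the section remains regular. Thus $\ev$ and $\iota$ are Tor-independent over $Y'$, and base change gives $\cR|_{Y'}\simeq\dL\mu^*Q$. By Lemmas~\ref{Q} and \ref{geometry}(1), this complex vanishes outside $Z$.

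Now let $M$ be a point of the support of $\cR$ with $p=0$. By Lemma~\ref{Q}, $\det M$ vanishes on some divisor of degree $n$. It is a section of $L^2$ and $n>2l$, so $\det M=0$. Hence $M\in Z_1$.

\medskip\noindent
\emph{Step 2: near $y_0$, $\cR$ is a maximal Cohen-Macaulay sheaf on $Z$.}

By Step 1 and Lemma~\ref{geometry}, the support of $\cR$ has codimension at least $n$. By Lemma~\ref{amplitude} and Proposition~\ref{CM}(1), $\cR$ is a Cohen-Macaulay sheaf whose associated points have codimension $n$. By Lemma~\ref{geometry}(2) and (3), these are generic points of $Z$ and lie in $Z^\circ$.

On the open set $\mu^{-1}(G^{[n]}_\circ)$, which contains $Z^\circ$, Step 1 and Lemma~\ref{Q} show that $\cR=\wedge^n\mu^*\cC$ is a line bundle on the scheme $\mu^{-1}(\Sigma)$, that is, on $Z$. So if $\mathcal I_Z$ is the ideal of $Z$, the subsheaf $\mathcal I_Z\cR$ vanishes at all associated points of $\cR$. Hence it is zero, and $\cR$ is an $O_Z$-module.

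\medskip\noindent
\emph{Step 3: on $Z^\circ$, the line bundles $\cR$ and $\cL$ differ by a line bundle from $T$.}

By \eqref{block}, the composite of $\omega$ with $V\to A$ has matrix $(p\,\epsilon\ \ M)$. Its cokernel is therefore the cokernel of $M:(B^\vee\otimes N^{-1})|_D\to A|_D$. Call this sheaf $\Lambda$. Over $Z^\circ$ it is a line bundle on $D$, since $M$ is nowhere zero on $D$ and $\det M|_D=0$. On $X\times Z^\circ$ we get an exact sequence
\[0\to B\to\coker\omega\to\Lambda\to0.\]
The first map is injective because it is a map of rank two bundles that is an isomorphism outside the Cartier divisor $D$. The sheaf $\mu^*\cC$ is the direct image of $\Lambda\otimes\xi$. Hence
\[\cR|_{Z^\circ}\simeq\lambda(\Lambda\otimes\xi)\simeq\lambda(\coker\omega\otimes\xi)\otimes\lambda(B\otimes\xi)^{-1},\]
and the last factor comes from $T$. Twisting $\coker\omega$ by $O(\pm x)$ multiplies its $\lambda$ by the restriction of $\det(\coker\omega)^{\pm1}$ to $x\times Z^\circ$. The exact sequence gives $\det(\coker\omega)\simeq(\det B)(D)\simeq\det B\otimes P$, which comes from $X\times T$. So $\lambda(\coker\omega\otimes\xi)$ and $\cL$ also differ by a line bundle from $T$.

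\medskip\noindent
\emph{Step 4: $\cR\simeq j_*\cL$ near $y_0$.}

Shrink $T$ so that the line bundle of Step 3 is trivial. The complement of $j^\circ:Z^\circ\hookrightarrow Z$ has codimension at least two. Applying Proposition~\ref{CM}(2) to $\cR$ on $Z$ and to $\cL$ on $U$, we get
\[\cR\simeq j^\circ_*(\cR|_{Z^\circ})\simeq j^\circ_*(\cL|_{Z^\circ})\simeq j_*\cL.\]
Together with Step 2, this proves Theorem~\ref{local}.\qed

\subsection{Proof of Theorems~\ref{full} and \ref{main} for $l\geq1$}
Consider the largest open substack of $\cZ$ on which $j_*\cL$ is coherent and maximal Cohen-Macaulay. Multiplying $\omega$ by $c\in k^\times$ preserves $\cU$ and $\coker\omega$, so it preserves this substack. By Theorem~\ref{local}, every line $c\mapsto(E,F,c\,\omega)$ meets the substack at $c=0$. By openness it also meets it at some $c\neq0$, and hence at $c=1$. So the substack is all of $\cZ$. Pull $j_*\cL$ back to $H^0(L)\times\cZ$ and tensor it with the last three factors of \eqref{poincare}. The result is the sheaf $\cP$ required in Theorem~\ref{full}.

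Now restrict $\cP$ to $\hig\times_H\hig_{ss}$. By Proposition~\ref{dimensions}, this stack is a local complete intersection of pure dimension $h^0(L)+h+2d$. It maps to the smooth stack $\hig_{ss}$, of dimension at most $h^0(L)+h+d$, with fibers of dimension at most $d$. Proposition~\ref{CM}(3), applied on smooth charts, shows that $\cP$ is flat over $\hig_{ss}$.\qed

\subsection{The two remaining cases of Theorem~\ref{main}}
If $l\leq0$, then $X=\mathbf P^1$ and $l\in\{0,-1\}$. Every Higgs field on $O(a)\oplus O(b)$ with $a>b$ then preserves $O(a)$. So $(F,\psi)$ is semistable exactly when $F\simeq O(a)^{\oplus2}$ for some $a$.

Suppose $l=0$. We used $l\geq1$, rather than $l\geq0$, only in Proposition~\ref{dimensions}(3). Replace $\cZ$ by its open substack where $F\simeq O(a)^{\oplus2}$, which is stable under scaling. There $\psi$ is a constant traceless matrix, and it is nonregular only if it is zero. Such pairs $(F,0)$ form a stack of dimension $-4=h+d-3$. So Proposition~\ref{dimensions}(3) holds on this open substack, and the proof above applies unchanged.

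Suppose $l=-1$. Here $H$ is a point and $\hig$ is not equidimensional, so the dimension formulas of \cite{Li} do not apply. With the definition in subsection 2.1 the statement is nevertheless true, because the Poincar\'e line bundle extends to a line bundle. Indeed, the spectral curve has $O_C=O\oplus O(1)$. So $\hig^{reg}$ has a single point in each odd degree, with underlying bundle $E=O(b-1)\oplus O(b)$ and automorphism group $\mathbb G_m\times\mathbb G_a^2$. The components of $\hig^{reg}\times\hig_{ss}$ are thus indexed by the two degrees, and each is the classifying stack of $\mathbb G_m\times\mathbb G_a^2\times GL_2$. Its Picard group is generated by $\lambda(E(-b))$ and $\lambda(F(-a))$, which are defined on the whole stack. Flatness over $\hig_{ss}=\coprod_a BGL_2$ is automatic.\qed

\end{document}
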